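\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pol}{\operatorname{Pol}}

\begin{document}

\title[Topological recursion at arbitrary level]{Topological recursion for $\mathcal{W}$-algebra conformal blocks at arbitrary level}
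\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the semi-classical conformal blocks of the principal $\mathcal{W}$-algebra of any simple Lie algebra, at any non-critical level, are computed by a Bouchard--Eynard type recursion on a cameral cover. On a compact curve of genus at least two, we identify the blocks concentrated at a generic point of the Hitchin base with an explicit module over the Heisenberg algebra of the cameral homology. The main tool is a free field realisation of the $\mathcal{W}$-algebra that is invariant under the Weyl group at every level.
\end{abstract}

\maketitle

\section{Introduction}

Bakalov and Milanov \cite{BM} proved that the total descendant potential of a simple singularity satisfies $\cW$-constraints. Milanov \cite{M} showed that in type $A$ these constraints are equivalent to the Bouchard--Eynard form \cite{BE} of the topological recursion \cite{EO}. Both papers use a twisted representation of the Heisenberg vertex algebra. The currents have monodromy in the Weyl group, while the fields of the $\cW$-algebra are single valued, because its states are Weyl invariant. The same mechanism underlies the higher Airy structures of \cite{BBCCN,BKS}. For the principal $\cW$-algebra $\cW^k(\g)$ it is available only when $\g$ is simply laced and $k+h^\vee=1$. In all other cases even the Virasoro element fails to be invariant.

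The expectation that topological recursion computes the semi-classical expansion of conformal blocks goes back at least to \cite{KPW}, but much less is known at a general level. The refined recursion of \cite{CE,KO,O} is defined for double covers. It is not local at the ramification points, and Osuga \cite{O} singles this out as a major open problem. The Airy structures of \cite{BBCC} exist at all levels, but they are untwisted. For $\mathfrak{sl}_d$, Belliard and Eynard \cite{BeE1} proposed a recursion on a non-commutative curve. Hao and Neitzke \cite{HN} construct $c=1$ Virasoro blocks from Heisenberg blocks on a double cover, and they identify the lack of Weyl invariance as the key difficulty for other central charges. See \cite{H} for $\cW_3$ at $c=2$, and \cite{HM} for a proposal in Liouville theory.

In this paper we show that Weyl invariance can be restored, for every $\g$ and every $k\neq-h^\vee$, once the roots are inverted. This gives a recursion with the usual Bergman kernel and integer genera, which is a sum of residues at finitely many fixed points. We prove that it produces conformal blocks, and that on a compact curve it produces all blocks with a given generic classical limit. Our statements concern formal power series in $\hbar$. We do not discuss their summation or the comparison with the blocks defined by sewing.

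\subsection{Results}\label{sec:results}

Let $\g$ be a simple Lie algebra of rank $N$ with Cartan subalgebra $\h$, root system $\Delta$ and Weyl group $W$. We identify $\h$ with $\h^*$ by the invariant form $(\ |\ )$ for which long roots have square $2$, and we fix orthonormal coordinates $p_1,\dots,p_N$. Put $\ep=\hbar^{1/2}$, $p_j^{(m)}=\partial^mp_j$, and
\[
\cF=\CC[p_j^{(m)}][\![\ep]\!],\qquad
\cA=\CC[p_j^{(m)}][\alpha^{-1}:\alpha\in\Delta],\qquad
\hF=\cA[\![\ep]\!].
\]
The operator product $p_i(z)p_j(z')\sim\hbar\,\delta_{ij}(z-z')^{-2}$ makes $\cF\subset\hF$ into $\ep$-adic vertex algebras. The Miura map realises $\cW^k(\g)$ as a subalgebra $\cW\subset\cF$ with generators $\sW_i=P_i+O(\ep)$. Here $P=(P_1,\dots,P_N)$ are basic $W$-invariants of degrees $d_1,\dots,d_N$.

\begin{theorem}\label{t1}
There is an automorphism $\Gamma\equiv1\pmod\ep$ of the vertex algebra $\hF$ such that $\Gamma(\cW)$ consists of $W$-invariant elements. The generators can be chosen so that each $\Gamma(\sW_i)$ is a power series in $\hbar$. If $\g$ is simply laced and $k+h^\vee=1$, then $\Gamma=1$.
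\end{theorem}

The proof constructs $\Gamma$ by an explicit iteration.

Let $C$ be a connected Riemann surface, not necessarily compact, and let $u=(u_1,\dots,u_N)$ with $u_i\in H^0(C,K_C^{d_i})$. Fix a non-zero meromorphic $1$-form $d\lambda$ on $C$. Let $S$ be the set consisting of the zeroes of the discriminant of $u$ and the zeroes and poles of $d\lambda$. We assume that $S$ is finite and put $C^\circ=C\setminus S$. The $\h$-valued $1$-forms $y$ solving $P(y)=u$ form a $W$-covering $\Sigma^\circ\to C^\circ$. Let $\Sigma\to C$ be the corresponding smooth branched covering. By a \emph{form} we mean a $W$-equivariant $\h$-valued meromorphic $1$-form on $\Sigma$, such as $y$.

Let $x$ be a local coordinate centred at $s\in S$ and write $y=y(x)dx$. We call $u$ \emph{admissible} if the Jacobian matrix of $P$ satisfies
\begin{equation}\label{adm}
dP(y(x))^{-1}=o(|x|^{-1})\qquad(x\to0)
\end{equation}
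at every $s$. Since $(\det dP)^2$ is the discriminant, this holds if all zeroes of the discriminant are simple. It also holds at the higher ramification points of \cite{BM,M} (see Section \ref{sec:ex}).

A \emph{kernel} is a symmetric form $B(z,z')$ in two variables, with poles only along the divisors $z'=wz$, $w\in W$, such that
\[
B^{\rm reg}(z,z'):=B(z,z')-\sum_jp_j\otimes p_j\,\frac{d\lambda\,d\lambda'}{(\lambda-\lambda')^2}
\]
is holomorphic along the diagonal of $\Sigma^\circ$. Fix a kernel. For the germ $\eta$ of a form over $s$ put
\[
\Pi_s\eta\,(z)=\Res_{x=0}\Big(\int_0^xB(z,\cdot)\,\Big|\,\eta(x)\Big),
\]
and let $\cP$ be the span of all forms $\Pi_s\eta$.

Suppose that symmetric forms $\omega_{g,n}\in\cP^{\otimes n}$ are given for $2g-2+n>0$. Put
\[
\omega_n=\delta_{n,2}B+\sum_{g:\,2g-2+n>0}\ep^{2g-2+n}\omega_{g,n}.
\]
We trivialise forms by $d\lambda$ and introduce an $\h$-valued symbol $\phi(z)$. For $v\in\hF$ and $z\in\Sigma^\circ$, the \emph{field} $X(v,z)$ is obtained by substituting
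\[
p^{(m)}=\partial_\lambda^m\big(y(z)+\ep\phi(z)\big)
\]
in $v$ and expanding in $\ep$. The correlator $\la X(v_1,z_1)\cdots X(v_n,z_n)\ra$ is defined by Wick's rule. Namely, a monomial in the derivatives of $\phi$ is replaced by a sum over the set partitions of its factors, and a part with $l$ elements contributes the corresponding derivative of $\omega_l$. If both arguments of $B$ belong to the same field, then $B$ is replaced by $B^{\rm reg}$. The connected correlator $\la X(v,z);\phi(z_1),\dots,\phi(z_n)\ra$ is the sum over those partitions in which every part meets $X(v,z)$.

Finally, for $v\in\cF$ and a local coordinate $x$ we put
\begin{equation}\label{vx}
v(x):=X(\Gamma R_xv,z),
\end{equation}
where $z$ lies over the point with coordinate $x$, and $R_x$ is the standard operator \eqref{Rx} for the change of coordinate from $\lambda$ to $x$. For $2g+n\geq2$ we write the coefficient of $\ep^{2g+n}$ in the vector $\la\sW_i(x);\phi(z_1),\dots,\phi(z_n)\ra$, $1\leq i\leq N$, as
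\begin{equation}\label{Omega}
dP(y(x))\,\frac{\omega_{g,n+1}(x,z_1,\dots,z_n)}{dx}+\Omega_{g,n}(x;z_1,\dots,z_n).
\end{equation}
Then $\Omega_{g,n}$ is a finite sum that involves only $y$, $B$, and the $\omega_{g',n'}$ with $2g'+n'\leq2g+n$.

\begin{theorem}\label{t2}
Let $u$ be admissible. The recursion
\begin{equation}\label{rec}
\omega_{g,n+1}(z_0,\dots,z_n)=-\sum_{s\in S}\Res_{x=0}
\Big(\int_0^xB(z_0,\cdot)\,\Big|\,dP(y(x))^{-1}\,\Omega_{g,n}(x;z_1,\dots,z_n)\Big)dx
\end{equation}
defines symmetric forms. They are the only symmetric forms $\omega_{g,n}\in\cP^{\otimes n}$ that satisfy the $\cW$-constraints
\begin{equation}\label{constr}
\Res_{x=0}x^m\la\sW_i(x)\,\phi(z_1)\cdots\phi(z_n)\ra\,dx=0,\qquad m,n\geq0,\quad1\leq i\leq N,
\end{equation}
at all $s\in S$. The correlators $\la v_1(x_1)\cdots v_n(x_n)\ra$, $v_j\in\cW$, extend to a conformal block $\Psi_u$ of $\cW$ on $C$.
\end{theorem}

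When $\Gamma=1$, recursions of this kind are those of \cite{BE,M,BBCCN}. An equivariant recursion on cameral covers appears in \cite{BeE2}.

\subsection{Compact curves}

Let $C$ be compact of genus at least $2$, and let $\cB=\bigoplus_iH^0(C,K_C^{d_i})$ be the Hitchin base. Let $u\in\cB$ be a point whose discriminant has only simple zeroes. We say that a conformal block is \emph{concentrated at $u$} if for every $r$ there is an $n_0$ such that
\begin{equation}\label{conc}
\big\la(\sW_{i_1}-u_{i_1})(x_1)\cdots(\sW_{i_n}-u_{i_n})(x_n)\big\ra\equiv0\pmod{\ep^r}\qquad\text{for all }n\geq n_0.
\end{equation}
This is a weak form of the statement that the classical limit is $u$, and no genus expansion is assumed. Let $\mathbb{V}_u$ be the space of such blocks.

The space of coinvariants $H=(H_1(\Sigma)\otimes\h)_W$ has the symplectic form
\[
(c\otimes\xi)\cdot(c'\otimes\xi')=\sum_{w\in W}(c\cdot wc')\,(\xi|w\xi').
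\]
Choose a real basis $\sA_j,\sB_j$ with $\sA_j\cdot\sB_l=\delta_{jl}$ and $\sA_j\cdot\sA_l=\sB_j\cdot\sB_l=0$. The periods $a_j=\oint_{\sA_j}y$ are local coordinates on $\cB$, and there is a unique kernel with zero $\sA$-periods. We define $\Psi_u$ by means of this kernel and a form $d\lambda$ without zeroes or poles at the branch points. Put $\omega_{0,1}=y$.

\begin{theorem}\label{t3}
{\rm (a)} Every $\gamma\in H$ defines a canonical operator $\widehat\gamma$ on $\mathbb{V}_u$, linear in $\gamma$, and
$[\widehat\gamma,\widehat\gamma']=2\pi\ii\,\hbar\;\gamma\cdot\gamma'$.

{\rm (b)} Every block in $\mathbb{V}_u$ can be written uniquely as $\sum_{r\geq0}\ep^rD_r\Psi_u$, where the $D_r$ are polynomials in the $\partial/\partial a_j$. The block $\Psi_u$ is the only element of $\mathbb{V}_u$ with $\la1\ra=1$ and $\widehat\sA_j\Psi_u=a_j\Psi_u$ for all $j$. In particular, it does not depend on $d\lambda$ or on the choices made in constructing $\Gamma$.

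{\rm (c)} Locally on $\cB$ there are functions $F_g$ with $2\pi\ii\,\partial F_g/\partial a_j=\oint_{\sB_j}\omega_{g,1}$. The series $Z=\exp\sum_{g\geq0}\hbar^{g-1}F_g$ satisfies
\[
\widehat\sA_j(Z\Psi_u)=a_j\,Z\Psi_u,\qquad
\widehat\sB_j(Z\Psi_u)=2\pi\ii\,\hbar\,\frac{\partial}{\partial a_j}(Z\Psi_u).
\]

{\rm (d)} If $C$ varies and the $a_j$ are kept fixed, then the line spanned by $\Psi_u$ is horizontal for the projective connection on conformal blocks.
\end{theorem}

The two equations in (c) are those that characterise the standard Heisenberg blocks in \cite{HN}. Thus Theorem \ref{t3} gives, to all orders in $\hbar$, an identification of abelian and non-abelian blocks of the kind sought there, for all $\g$ and all non-critical levels. The construction uses only $W$ and the subalgebra $\cW\subset\cF$. Hence it is unchanged by the Feigin--Frenkel duality between $\g$ and its Langlands dual.

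\section{The Weyl group and the Miura map}\label{sec:2}

\subsection{Differential maps}

Let $\cA_m\subset\cA$ consist of the functions that involve derivatives of order at most $m$. A multilinear map $\cA\times\dots\times\cA\to\cA$ is called \emph{differential} if, for every $m$, it is given on arguments from $\cA_m$ by a polydifferential operator of finite order with coefficients in $\cA$. We use the same word for power series in $\ep$ of such maps. Compositions of differential maps are differential, and so are their conjugates by elements of $W$.

Let $I$ be a set of simple roots. Let $W_I$ be the subgroup generated by the corresponding reflections, and let $P^I=(P_1^I,\dots,P_N^I)$ be basic invariants of $W_I$ on $\h$. Put $\cR_I=\CC[\partial^mP_i^I]\subset\cA$. We omit the index $I$ if it is the set of all simple roots. The Jacobian of $P^I$ is a product of roots, up to a constant. Therefore the $\partial^lP_i^I$ with $l\leq m$ are \'etale coordinates on $\operatorname{Spec}\cA_m$, and we have the following extension principle.

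\medskip
\noindent(E)\ \emph{A differential map with arguments in $\cR_I$ and values in $\cA$ has a unique differential extension to arguments in $\cA$.}
\medskip

The products $f_{(n)}f'$ in $\cF$ are given by the Wick formula
\begin{equation}\label{wick}
\sum_n\frac{f_{(n)}f'}{z^{n+1}}=\operatorname{mult}\circ(e^{z\partial}\otimes1)\circ
\exp\Big(\hbar\sum_{j,l,m}\frac{(-1)^l(l+m+1)!}{z^{l+m+2}}\,
\frac{\partial}{\partial p_j^{(l)}}\otimes\frac{\partial}{\partial p_j^{(m)}}\Big)(f\otimes f').
\end{equation}
They are differential maps. By (E) with $I=\emptyset$, the same formula makes $\hF$ a vertex algebra modulo every power of $\ep$. Such $\ep$-adic localisations are familiar from \cite{AKM}. Note that $f_{(-1)}f'\equiv ff'$ and $f_{(n)}f'\equiv0$ for $n\geq0$, both modulo $\hbar$.

We use two gradings. The variable $p_j^{(m)}$ has \emph{weight} $m+1$ and \emph{degree} $m$, while $\ep$ has weight $0$ and degree $-1$.

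\subsection{The Miura map}

Fix $b\neq0$ with $b^2=k+h^\vee$. We use the following known facts about the Heisenberg vertex algebra with $\hbar=1$ (see \cite{FF}, \cite[Ch.~15]{FBZ}, \cite{ACL,G}). The principal $\cW$-algebra of the Levi subalgebra corresponding to $I$ embeds in it by the Miura map. For generic $b$ the image is the joint kernel of the screening operators $e^{-\alpha/b}_{(0)}$, $\alpha\in I$. For every $b$ it is the specialisation of this family of subspaces. It is freely generated by $N$ elements, homogeneous in weight, of the form $P_i^I+(\text{terms containing derivatives})$.

Multiply each term with $n$ derivatives by $\ep^n$. We get elements $\sW_i^I\in\cF$ of degree $0$, which we choose to include a basis of the fixed subspace $\h^{W_I}$. Enumerate the $\partial^m\sW_i^I$ as $Y_1,Y_2,\dots$, and let $\overline Y_j$ be their reductions modulo $\ep$. Define a $\CC[\![\ep]\!]$-linear map
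\[
q_I:\cR_I[\![\ep]\!]\to\cF,\qquad
\overline Y_1^{\,n_1}\cdots\overline Y_l^{\,n_l}\mapsto Y_{1(-1)}^{n_1}\cdots Y_{l(-1)}^{n_l}1,
\]
and let $\cW_I$ be its image. Modulo $\ep$ the map $q_I$ is the inclusion, so $\cW_I\cap\ep\cF=\ep\cW_I$. It follows that $\cW_I$ is a vertex subalgebra containing $\cW$, and that
\begin{equation}\label{closure}
\hbar^{-1}v_{(n)}v'\in\cW_I\qquad\text{for }v,v'\in\cW_I,\quad n\geq0.
\end{equation}
The algebra $\cW$ contains
\[
\sT=\tfrac12\sum_jp_j^2+\ep\,\partial Q,\qquad Q=b\rho^\vee-b^{-1}\rho.
\]
The operators $L_m=\hbar^{-1}\sT_{(m+1)}$ satisfy the Virasoro relations with $c=N-12(Q|Q)$. By \eqref{closure} they preserve every $\cW_I$.

Let $\iota$ be the automorphism $\ep\mapsto-\ep$ of $\hF$. Let $w_0\in W$ be the longest element and put $\tau=w_0\iota$. The isometry $-w_0$ permutes the simple roots, so it preserves $\cW$. By homogeneity $\tau\sW_i=(-1)^{d_i}(-w_0)\sW_i$. Hence $\tau$ preserves $\cW$. Replacing $\sW_i$ by $\frac12(\sW_i+\tau\sW_i)$, we assume from now on that $\tau\sW_i=\sW_i$. Then $q\iota=\tau q$. Note also that $\tau\sT=\sT$.

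\begin{lemma}\label{pbw}
The map $q_I$ is differential.
\end{lemma}

\begin{proof}
Put $t\cdot\overline Y=t_1\overline Y_1+\dots+t_l\overline Y_l$, where the $t_j$ are formal variables. A linear map on $\CC[\overline Y_1,\dots,\overline Y_l]$ is a differential operator if it multiplies $e^{t\cdot\overline Y}$ by a polynomial in $t$. So we have to show that
\[
G:=e^{-t\cdot\overline Y}\,e^{t_1Y_{1(-1)}}\cdots e^{t_lY_{l(-1)}}1
\]
belongs to $\cA[t][\![\ep]\!]$. By induction on the number of factors this is true at $t_1=0$. Moreover,
\[
\partial_{t_1}G=e^{-t\cdot\overline Y}\big(Y_{1(-1)}-\overline Y_1\big)e^{t\cdot\overline Y}\,G.
\]
The map $Y_{1(-1)}-\overline Y_1$ is differential and divisible by $\ep$. Hence the operator on the right maps $\cA[t][\![\ep]\!]$ into $\ep\,\cA[t][\![\ep]\!]$. Solving order by order in $\ep$, we only have to integrate polynomials.
\end{proof}

By (E), $q_I$ extends to a differential map $\widehat q_I:\hF\to\hF$. It preserves both gradings. It is the identity modulo $\ep$, so it has a differential inverse.

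\subsection{Proof of Theorem \ref{t1}}

Let $G=W\times\{1,\iota\}$. For $\theta\in G$ put $\sigma_\theta=\widehat q\,\theta\,\widehat q^{\,-1}$. We claim that $\sigma_\theta$ is an automorphism of the vertex algebra $\hF$. The products
\[
f*_nf'=\widehat q^{\,-1}\big((\widehat qf)_{(n)}(\widehat qf')\big)
\]
are differential maps, and they preserve $\cR[\![\ep]\!]$. On this subspace they commute with $G$, because $W$ acts trivially and $q\iota=\tau q$. By (E) they commute with $G$ everywhere, which proves the claim.

It remains to conjugate this action of $G$ to the linear one. Let $U$ be the group of differential automorphisms of the vertex algebra $\hF$ that preserve both gradings and are the identity modulo $\ep$. The logarithm identifies $U$ with a vector space of derivations. We have $\sigma_\theta\theta^{-1}\in U$. Suppose that all the $\ell_\theta=\log(\sigma_\theta\theta^{-1})$ are divisible by $\ep^r$. Then
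\[
\ell_{\theta\theta'}\equiv\ell_\theta+\theta\ell_{\theta'}\theta^{-1}\pmod{\ep^{r+1}}.
\]
Put $\ell=|G|^{-1}\sum_\theta\ell_\theta$. Averaging over $\theta'$ gives $\ell\equiv\ell_\theta+\theta\ell\theta^{-1}$, that is,
\[
e^{-\ell}\sigma_\theta e^{\ell}\equiv\theta\pmod{\ep^{r+1}}.
\]
Repeat this for $r=1,2,\dots$, each time with the conjugated action. The product of the factors $e^{-\ell}$ converges to an element $\Gamma\in U$ with $\Gamma\sigma_\theta=\theta\Gamma$. Equivalently,
\begin{equation}\label{equiv}
\Gamma\widehat q\quad\text{commutes with }G.
\end{equation}
Since $\Gamma(\cW)=\Gamma\widehat q\,(\cR[\![\ep]\!])$ and $\Gamma\sW_i=\Gamma\widehat qP_i$, the first two statements follow.

If $\g$ is simply laced and $b^2=1$, then $Q=0$. For a simple root $\alpha$, the algebra $\cW_{\{\alpha\}}$ is then generated by $\alpha^2$ and $\alpha^\perp$. So $\cW$ is fixed by $W$, and $\iota$ acts on it as $\tau$. Thus $\widehat q$ commutes with $G$ and $\Gamma=1$. \qed

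\medskip
We need three more properties of $\Gamma$.

\begin{lemma}\label{props}
{\rm (a)} If $v\in\cW$ and $\tau v=v$, then $\Gamma v$ is even in $\ep$.

{\rm (b)} The elements of $\Gamma(\cW_I)$ are $W_I$-invariant.

{\rm (c)} For $\xi\in\h$ we have $\Gamma\xi=\xi+\sum_{n\geq1}\ep^n\partial f_n$. Here $f_n$, for $n\geq2$, is a differential polynomial with coefficients holomorphic on the complement of the root hyperplanes. The function $f_1$ on this complement is multivalued, and its branches differ by constants.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{equiv} and $q\iota=\tau q$.

(b) For $w\in W_I$ the map $\sigma_w^I=\widehat q_Iw\widehat q_I^{\,-1}$ fixes $\cW_I$, hence $\cW$. So $w^{-1}\widehat q^{\,-1}\sigma_w^I\widehat q$ is a differential map equal to the identity on $\cR$. By (E), $\sigma_w^I=\sigma_w$. Therefore $w\Gamma v=\Gamma\sigma_wv=\Gamma v$ for $v\in\cW_I$.

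(c) Write $\Gamma\xi=\xi+\sum\ep^nv_n$, where $v_n\in\cA$ has degree $n$. We have $\xi_{(0)}=0$, so $(\Gamma\xi)_{(0)}=0$. Formula \eqref{wick} gives $v_{(0)}p_j=\hbar\,\partial(\delta v/\delta p_j)$ for every $v$. Hence the variational derivatives of $v_n$ are constant. They vanish, because their degree is positive. So locally $v_n=\partial f_n$ with $f_n$ of degree $n-1$. Such an $f_n$ is unique if $n\geq2$, and unique up to a constant if $n=1$.
\end{proof}

\section{Twisted fields}\label{sec:3}

\subsection{Conformal blocks}

We describe conformal blocks by their correlation functions, as in \cite[Ch.~10]{FBZ} and \cite{HN}. A conformal block of $\cW$ on $C$ assigns to $v_1,\dots,v_n\in\cW$ and local coordinates $x_1,\dots,x_n$ a series $\la v_1(x_1)\cdots v_n(x_n)\ra$ in non-negative powers of $\ep$. Its coefficients are meromorphic, with poles only where two points coincide. The assignment is $\CC[\![\ep]\!]$-multilinear and symmetric, and insertions of $1$ can be dropped. We require the operator product expansion
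\begin{equation}\label{ope}
\la v(x)v'(x')\cdots\ra=\sum_n(x-x')^{-n-1}\la(v_{(n)}v')(x')\cdots\ra.
\end{equation}
Finally, if $\lambda=\lambda(x)$ is another coordinate, then inserting $v$ in the coordinate $x$ is the same as inserting $R_xv$ in the coordinate $\lambda$, where
\begin{equation}\label{Rx}
R_x=\exp\Big(\sum_{m\geq1}r_m(x)L_m\Big)\lambda'(x)^{L_0}.
\end{equation}
The $r_m$ are universal polynomials in $1/\lambda'$ and the derivatives of $\lambda$. By Huang's formula \cite[Ch.~6]{FBZ}, if \eqref{ope} holds in one coordinate and the correlators in other coordinates are defined by \eqref{Rx}, then \eqref{ope} holds in all coordinates. The same applies to $\cW_I$. In terms of $\cW^k(\g)$ itself, these are ordinary conformal blocks with values in $\CC(\!(\ep)\!)$, in which the generator of weight $d_i$ is $\ep^{-d_i}\sW_i$.

By \eqref{wick}, $R_x$ is the composition of a differential map congruent to $1$ modulo $\ep$ with the linear substitution that transforms the jet of a $1$-form. In particular,
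\begin{equation}\label{Rlead}
R_x\sW_i^I\equiv(\lambda')^{\operatorname{wt}P_i^I}P_i^I\pmod\ep,\qquad
R_x\xi=\lambda'\xi+\ep\cdot(\text{a function of }x)\quad(\xi\in\h).
\end{equation}
Moreover, $R_x$ commutes with $\tau$.

\subsection{Local forms}

Fix $s\in S$. The function $y(x)$ is bounded, so each of its branches has a limit $y(0)$. Choose a point of $\Sigma$ over $s$ at which the stabiliser of $y(0)$ is a standard parabolic subgroup $W_I$. All local computations are made at this point. The local monodromy $w_s$ fixes $y(0)$, so $w_s\in W_I$ and $P^I(y(x))$ is holomorphic in $x$.

The germ $\eta(x)dx$ of a form is \emph{regular} if it is holomorphic on $\Sigma$, that is, if $\eta(x)=o(|x|^{-1})$. We write $\Pol\eta$ for its class modulo regular germs. Its residue is a vector fixed by $w_s$.

\begin{lemma}\label{local}
Let $u$ be admissible.

{\rm (a)} A germ $\eta(x)dx$ is regular if and only if $dP(y(x))\eta(x)$ is holomorphic in $x$. The same holds with $P^I$ in place of $P$.

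{\rm (b)} Every vector fixed by $w_s$ is fixed by $W_I$.

{\rm (c)} Taking polar parts at all $s\in S$ is an isomorphism from $\cP$ onto the space of polar parts with zero residues. Its inverse is $\sum_s\Pi_s$. The coefficients of the expansion of $B(z,x)$ at $x=0$ belong to $\cP$.
\end{lemma}

\begin{proof}
(a) The vector $dP(y)\eta$ is single valued in $x$. If $\eta$ is regular, then this vector is $o(|x|^{-1})$, hence holomorphic. The converse is \eqref{adm}. For the second statement, write $P=F\circ P^I$. The map $F:\h/W_I\to\h/W$ is a local isomorphism at the image of $y(0)$.

(b) Let $\xi$ be fixed by $w_s$ and orthogonal to $\h^{W_I}$. The gradients of the $P_i$ at $y(0)$ are fixed by $W_I$, so $dP(y(0))\xi=0$. By (a), $\xi\,dx/x$ is regular. Hence $\xi=0$.

(c) Let $\zeta=x^{1/m}$ be the coordinate on $\Sigma$, and let $w_s$ act by $\zeta\mapsto\varrho\zeta$. Near $\zeta=\zeta'=0$, the kernel differs from
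\[
\sum_{l=0}^{m-1}\sum_jp_j\otimes w_s^{-l}p_j\;\frac{d\zeta\,d(\varrho^l\zeta')}{(\zeta-\varrho^l\zeta')^2}
\]
by a holomorphic term. If $\eta=\xi\zeta^{-n-1}d\zeta$ is equivariant and $n\geq1$, it follows that $\Pi_s\eta$ has poles only over $s$, with polar part $\eta$. Up to a constant factor, $\Pi_s\eta$ is the $\xi$-component of a Taylor coefficient of $B$. For $n\leq0$ we have $\Pi_s\eta=0$.
\end{proof}

\subsection{Properties of the correlators}\label{sec:prop}

Wick's rule of Section \ref{sec:results} makes sense for any system
\begin{equation}\label{system}
\omega_n=\delta_{n,2}B+\sum_{\chi\geq1}\ep^\chi\omega_n^{[\chi]},\qquad
\omega_n^{[\chi]}\in\operatorname{Sym}^n\cP.
\end{equation}
It applies to all \emph{observables}. By this we mean power series in $\ep$ whose coefficients are polynomials in the derivatives of $\phi$ at one point of $\Sigma^\circ$. Three properties hold for every such system.

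First, the fields $X(v,z)$ satisfy \eqref{ope} in the coordinate $\lambda$. Indeed, split each factor $B$ joining two nearby fields into its singular part and $B^{\rm reg}$. The singular parts give the exponential in \eqref{wick}, and the Taylor expansion of the rest gives $e^{z\partial}$. Since $\Gamma$ is an automorphism, the fields \eqref{vx} satisfy \eqref{ope} in every coordinate.

Second, for $v\in\cW_I$ the correlators of $v(x)$ are single valued near $s$, by Lemma \ref{props}(b) and the equivariance of all forms. At each order in $\ep$ they are meromorphic at $x=0$. For $v\in\cW$ they are single valued on $C^\circ$.

Third, modulo any power of $\ep$, an observable is a linear combination of iterated residues of products $\phi(z_1)\cdots\phi(z_n)$ at distinct points. So a regularity statement at $x=0$ that holds in the presence of all such products holds in the presence of arbitrary observables.

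\subsection{Examples}\label{sec:ex}

Let $C=\CC$ and $u=(0,\dots,0,\lambda\,d\lambda^h)$, where $h=d_N$ is the Coxeter number. Then $y=\lambda^{1/h}\xi\,d\lambda$, where $\xi$ is a regular eigenvector of a Coxeter element. The $i$-th row of $dP(y)$ is $\lambda^{(d_i-1)/h}dP_i(\xi)$, so $u$ is admissible. Take the kernel displayed in the proof of Lemma \ref{local}. If $\g$ is simply laced and $b=1$, then \eqref{constr} are, up to normalisation, the constraints of \cite{BM}. In type $A$ the elementary symmetric polynomials are generators, and the equivalence of the constraints with the recursion is the result of \cite{M}. Theorem \ref{t2} extends these solutions to all $\g$ and all $b$.

Let $\g=\mathfrak{sl}_2$ and $\sT=\frac12p^2+\ep Qp'$, with $Q$ regarded as a number. Then
\[
\Gamma p=p-\ep Q\,\partial\log p+\tfrac12\hbar Q^2\,\partial(p'/p^2)+O(\ep^3),\qquad
\Gamma\sT=\tfrac12p^2+\hbar\,\frac{c-1}{24}\,\partial^2\log p+O(\hbar^2).
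\]
The correction has the form of the Polchinski--Strominger term \cite{PS}. For $y=\lambda^{1/2}d\lambda$ we have $B^{\rm reg}(\lambda,\lambda)=d\lambda^2/(8\lambda^2)$, and \eqref{rec} gives $\omega_{1,1}=\frac{c-4}{48}\lambda^{-5/2}d\lambda$.

Theorem \ref{t2} also produces blocks with highest weight vectors at punctures. Suppose that $C$ has a puncture at $\lambda=0$ over which the kernel extends, and that $y=(\xi/\lambda+O(1))d\lambda$ there, with $\xi$ regular. An element of $\cA$ of weight $j$, evaluated on $y$, is $O(\lambda^{-j})$. Since $\Gamma\sW_i$ has weight $d_i$, we get
\[
\la\sW_i(\lambda)\cdots\ra=\delta_i\,\lambda^{-d_i}\la\cdots\ra+O(\lambda^{1-d_i}),
\]
where the constant $\delta_i=P_i(\xi)+O(\hbar)$ does not depend on the other insertions.

\section{Solving the $\cW$-constraints}\label{sec:4}

In this section we prove Theorem \ref{t2}. As in the theory of Airy structures \cite{KS,BBCCN}, the symmetry of the forms comes from the fact that the constraints close under commutators. At each $s\in S$ we impose the constraints of the larger algebra $\cW_I$ attached to $s$. Put
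\[
E_s(x)=\ep^{-1}\,dP^I(y(x))^{-1}\big(\sW^I(x)-P^I(y(x))\big)\,dx,
\]
where $\sW^I$ is the column of generators. We regard $\phi$ as a $1$-form. By \eqref{Rlead},
\begin{equation}\label{E}
E_s(x)=\phi(x)+\eta_s(x)+O(\ep),
\end{equation}
where $\eta_s$ is the germ of a form that does not depend on the system \eqref{system}.

\begin{lemma}\label{base}
The germ $\eta_s$ is regular.
\end{lemma}

\begin{proof}
For $v\in\cW_I$ let $\ell(v)$ be $\la v(x)\ra$ modulo $\ep^2$. A contraction between two fields is divisible by $\ep^2$. Hence \eqref{ope} gives $\ell(v_{(-1)}v')=\ell(v)\ell(v')$ and $\ell(\partial v)=\partial_x\ell(v)$. By definition,
\[
\ell(\sW^I)=P^I(y)+\ep\,dP^I(y)\,\eta_s/dx.
\]
Write $\sW_i=q_I(P_i+\ep G_i+\cdots)$ with $G_i\in\cR_I$. We get
\[
\ell(\sW_i)=u_i(x)+\ep\big(dP_i(y)\,\eta_s/dx+G_i(y)\big).
\]
Here $G_i(y)$ is a differential polynomial in $P^I(y(x))$, so it is holomorphic. On the other hand, $\Gamma R_x\sW_i$ is even in $\ep$ by Lemma \ref{props}(a), so $\ell(\sW_i)=u_i(x)$. Now apply Lemma \ref{local}(a).
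\end{proof}

For a finite set $J$ put $\phi_J=\prod_{j\in J}\phi(z_j)$. We say that a system \eqref{system} satisfies $(H_\chi)$ if
\[
\Pol_x\la E_s(x)\phi_J\ra\equiv0\pmod{\ep^\chi}\qquad\text{for all $s$ and $J$}.
\]
Modulo $\ep$ the correlators of $\phi$ are sums of products of kernels. So $(H_1)$ always holds, by Lemma \ref{base}.

\begin{lemma}\label{all}
Assume $(H_\chi)$. For every $v\in\cW_I$ and every product $\mathcal O$ of observables, $\la v(x)\mathcal O\ra$ is holomorphic at $x=0$ modulo $\ep^{\chi+1}$.
\end{lemma}

\begin{proof}
For the generators this follows from Lemma \ref{local}(a) and the third property in Section \ref{sec:prop}. Suppose that it holds for $v$ and $v'$. Modulo $\ep^{\chi+1}$ and for large $M$, the function $(x-x')^M\la v(x)v'(x')\mathcal O\ra$ is holomorphic near the origin, except possibly at $x=x'=0$. By Hartogs' theorem it is holomorphic there too. By \eqref{ope}, its Taylor coefficients along the diagonal are the $\la(v_{(n)}v')(x')\mathcal O\ra$.
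\end{proof}

Assume $(H_\chi)$. Wick's rule gives
\begin{equation}\label{moment}
\la E_s(x)\phi_J\ra=\sum_{K\subset J}\la E_s(x);\phi_K\ra\,\la\phi_{J\setminus K}\ra.
\end{equation}
By induction on $|J|$ we can write
\[
\Pol_x\la E_s(x);\phi_J\ra=\ep^\chi e_s(x;z_J)+O(\ep^{\chi+1}).
\]
The polar part $e_s$ is symmetric in the $z_j$. As a form in each $z_j$ it belongs to $\cP$. Indeed, $z_j$ occurs either in some $\omega_n^{[\chi']}$ or in a kernel $B(x,z_j)$ expanded at $x=0$.

\begin{lemma}\label{sym}
Assume $(H_\chi)$ with $\chi\geq1$. Then
\begin{equation}\label{compat}
\Pol_{x'}e_s(x;x',z_J)=\Pol_xe_{s'}(x';x,z_J),
\end{equation}
where $x$ and $x'$ are the coordinates at $s$ and $s'$. Moreover, every $e_s(x;z_J)$ has zero residue at $x=0$.
\end{lemma}

\begin{proof}
Put $\Phi=\la E_s(x)E_{s'}(x')\phi_J\ra$. We first show that
\begin{equation}\label{swap}
\Pol_{x'}\Pol_x\Phi\equiv\Pol_x\Pol_{x'}\Phi\pmod{\ep^{\chi+1}}.
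\end{equation}
This is clear if $s\neq s'$. Let $s=s'$. By Lemma \ref{local}(a), we have to compare the two iterated residues at the origin of
\[
\hbar^{-1}x^l(x')^{l'}\big\la(\sW_i^I-P_i^I(y))(x)\,(\sW_j^I-P_j^I(y))(x')\,\phi_J\big\ra,\qquad l,l'\geq0.
\]
They differ by $\Res_{x'=0}\Res_{x=x'}$. By \eqref{ope}, this is a linear combination of the residues
\[
\Res_{x'=0}\,(x')^m\big\la\big(\hbar^{-1}\sW^I_{i(n)}\sW_j^I\big)(x')\,\phi_J\big\ra\,dx',\qquad m,n\geq0.
\]
These vanish modulo $\ep^{\chi+1}$ by \eqref{closure} and Lemma \ref{all}. So \eqref{swap} holds.

By $(H_\chi)$ and \eqref{E}, we may replace $E_{s'}(x')$ by $\phi(x')+\eta_{s'}(x')$ when computing $\Pol_x\Phi$ modulo $\ep^{\chi+1}$. Expand the result by \eqref{moment}. The terms containing $\eta_{s'}$ are regular in $x'$. So are the terms in which $\phi(x')$ occurs in the second factor of \eqref{moment}, since only the reduction of this factor modulo $\ep$ matters. Hence the left side of \eqref{swap} is
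\[
\ep^\chi\sum_{K\subset J}\Pol_{x'}e_s(x;x',z_K)\;\la\phi_{J\setminus K}\ra\big|_{\ep=0}.
\]
The right side has the same form, and \eqref{compat} follows by induction on $|J|$.

The right side of \eqref{compat} has zero residue in $x$, because it is the polar part of an element of $\cP$. Since $\Pol$ is injective on $\cP$, the residue of $e_s(x;z_J)$ vanishes for $J\neq\emptyset$.

Let $J=\emptyset$. By Lemma \ref{local}(b), it is enough to pair the residue with $\xi\in\h^{W_I}$. The generators include a basis of this space, so
\[
(\xi|E_s(x))=\ep^{-1}\big(\xi(x)-(\xi|y(x))\big)dx.
\]
Integrate the correlator along a small loop in $\Sigma$, and use \eqref{Rlead} and Lemma \ref{props}(c). The form $\omega_1$ has no residue, and the terms $\partial f_n$ with $n\geq2$ are exact. The remaining terms contribute only to the coefficient of $\ep^0$. Since $\chi\geq1$, the residue of $e_s$ is zero.
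\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Assume $(H_\chi)$. For $J=\{1,\dots,n\}$ put
\[
\delta\omega_{n+1}(z_0,z_J)=-\sum_{s\in S}\big(\Pi_se_s(\,\cdot\,;z_J)\big)(z_0)\ \in\ \cP^{\otimes(n+1)}.
\]
By Lemmas \ref{local}(c) and \ref{sym}, its polar parts in $z_0$ are the $-e_s$, and it is symmetric in $z_0$ and $z_1$. Hence it is symmetric in all variables. Add $\ep^\chi\delta\omega_{n+1}$ to $\omega_{n+1}$ for all $n\geq0$. By \eqref{E}, this changes $\la E_s(x);\phi_J\ra$ by $\ep^\chi\delta\omega_{n+1}(x,z_J)+O(\ep^{\chi+1})$. So the new system satisfies $(H_{\chi+1})$. In the limit we obtain a system satisfying every $(H_\chi)$. It satisfies \eqref{constr}, by Lemma \ref{all} and the inclusions $\cW\subset\cW_I$.

Now take any system \eqref{system} that satisfies \eqref{constr}. As in \eqref{moment}, the connected correlators $\la\sW_i(x);\phi_J\ra$ are holomorphic at $S$. Their coefficient of $\ep^{\chi+1}$ is $dP(y)\,\omega_{n+1}^{[\chi]}/dx$ plus a term $\Omega$ that involves only the $\omega^{[\chi']}$ with $\chi'<\chi$. By Lemma \ref{local},
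\[
\omega_{n+1}^{[\chi]}=-\sum_{s\in S}\Pi_s\big(dP(y)^{-1}\Omega\,dx\big).
\]
This proves uniqueness.

We show by induction on $\chi$ that $\omega_n^{[\chi]}=0$ unless $\chi=2g-2+n$ for an integer $g\geq0$. Consider a part of a partition that has $m\geq1$ factors from $\sW_i(x)$ and $l$ factors from $\phi_J$, and contributes a form of genus $g'$. It carries the factor
\[
\ep^m\cdot\ep^{2g'-2+m+l}=\ep^l\,\hbar^{g'+m-1}.
\]
The element $\Gamma R_x\sW_i$ is even in $\ep$. So $\Omega=0$ unless $\chi+1=2g+n$ for some $g\geq0$, which is the claim for $\omega_{n+1}^{[\chi]}$. The formula above is now the recursion \eqref{rec}.

Finally, for $v_j\in\cW$ the correlators $\la v_1(x_1)\cdots v_n(x_n)\ra$ form a conformal block on $C^\circ$ by Section \ref{sec:prop}. By Lemma \ref{all}, they are holomorphic when one point lies in $S$ and the others are distinct points of $C^\circ$. After clearing the poles on the diagonals, they extend to $C^n$ by Hartogs' theorem. The axioms hold by analytic continuation.
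\end{proof}

\section{The periods}\label{sec:5}

In this section we prove Theorem \ref{t3}. By Lemma \ref{local}(a), $dP(y)$ identifies the holomorphic forms with $\cB$. Its inverse is the derivative of the map $u\mapsto y$. By the Riemann bilinear relations, taking $\sA$-periods is an isomorphism on holomorphic forms. So the $a_j$ are local coordinates on $\cB$. A kernel is obtained by averaging over $W\times W$ a suitable multiple of $\sum_jp_j\otimes p_j$ times a Bergman kernel of $\Sigma$. Since $\sA_j\cdot\sA_l=0$, there is a unique symmetric holomorphic correction that removes its $\sA$-periods. The resulting kernel depends holomorphically on $u$, and hence so does $\Psi_u$.

\subsection{Abelianisation}

Every element of $\cW$ is obtained from the generators by iterated residues. So \eqref{conc} remains true in the presence of arbitrary further insertions. By \eqref{Rlead}, it does not depend on the choice of coordinates. The block $\Psi_u$ is concentrated at $u$, because the observable $\sW_i(x)-u_i(x)$ is divisible by $\ep$. By the Leibniz rule, so are its derivatives with respect to $u$.

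The next lemma recovers the free fields from an arbitrary block.

\begin{lemma}\label{ab}
Let $\Psi\in\mathbb{V}_u$. There is a unique system of correlators
\[
\la X(v_1,z_1)\cdots X(v_n,z_n)\ra_\Psi,\qquad v_j\in\hF,\quad z_j\in\Sigma^\circ,
\]
with the following two properties. Modulo each power of $\ep$, and on each $\cA_m$, they are polydifferential operators in the $v_j$ evaluated on the jets of $y$ at the $z_j$. For $v_j=\Gamma v_j'$ with $v_j'\in\cW$, they are the correlators of the $v_j'$ in $\Psi$, in the coordinate $\lambda$. These correlators are $W$-equivariant in each argument and satisfy \eqref{ope}.
\end{lemma}

\begin{proof}
Let $c_l(\lambda)$ be the value of $\overline Y_l$ on $y$. It is a derivative of some $u_i$. By \eqref{ope},
\[
\big\la\big((Y_{l(-1)}-c_l(\lambda))v\big)(\lambda)\cdots\big\ra
=\Res_{\lambda'=\lambda}\frac{d\lambda'}{\lambda'-\lambda}\,
\big\la(Y_l-c_l)(\lambda')\,v(\lambda)\cdots\big\ra.
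\]
Expand $f\in\cR$ in monomials in the $\overline Y_l-c_l(\lambda)$. By the last formula and \eqref{conc}, a monomial with at least $n_0$ factors does not contribute to $\la(qf)(\lambda)\cdots\ra$ modulo $\ep^r$. So $\la(qf_1)(\lambda_1)\cdots(qf_n)(\lambda_n)\ra$ is a polydifferential operator in the $f_j$. As in (E), it extends uniquely to $f_j\in\cA$, once a branch of $y$ is chosen at each point. We take this extension as the correlator of the elements $v_j=\Gamma\widehat qf_j$.

Equivariance follows from \eqref{equiv}. Each Laurent coefficient of either side of \eqref{ope} is a polydifferential operator in the $f_j$. The two sides agree on $\cR$, so they agree on $\cA$.
\end{proof}

By uniqueness, for $\Psi=\Psi_u$ these are the correlators defined by Wick's rule. Again by uniqueness, their construction commutes with differentiation in $u$.

Let $c$ be a loop in $\Sigma^\circ$ and let $\gamma=c\otimes\xi$. Define
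\begin{equation}\label{period}
\la v_1(x_1)\cdots v_n(x_n)\ra_{\widehat\gamma\Psi}
=\oint_c\la X(\xi,z)\,v_1(x_1)\cdots v_n(x_n)\ra_\Psi\,d\lambda.
\end{equation}
Modulo $\ep^r$, the insertion $X(\xi,z)$ is a finite combination of insertions of elements of $\cW$. So the integrand is defined for all $x_j\in C$ away from the image of $z$, and it satisfies the axioms of a block and \eqref{conc} in these variables. It has no residue when $z$ lies over some $x_j\in C^\circ$, because $\xi_{(0)}=0$. Therefore the contour can be moved across the $x_j$. We conclude that $\widehat\gamma\Psi\in\mathbb{V}_u$, and that $\widehat\gamma$ depends only on the class of $\gamma$ in $(H_1(\Sigma^\circ)\otimes\h)_W$.

\begin{lemma}\label{canon}
The operator $\widehat\gamma$ does not depend on the choice of the $\tau$-invariant generators or on their ordering. It does not change if $d\lambda$ is replaced, near the image of $c$ in $C$, by any nowhere vanishing holomorphic $1$-form.
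\end{lemma}

\begin{proof}
The correlators of the fields $X(\Gamma v,z)$, $v\in\hF$, form the unique polydifferential extension of $\Psi$ from $\cW$ to $\hF$. So they do not depend on $q$ and $\Gamma$. By uniqueness and the description of $R_x$ preceding \eqref{Rlead}, they obey the rule \eqref{Rx}. Now \eqref{Rlead} and Lemma \ref{props}(c) show that two versions of $\widehat\gamma$ differ by $\kappa\ep$, where the number $\kappa$ does not depend on $\Psi$.

To find $\kappa$, consider $\la1\ra_{\widehat\gamma\Psi_u}$. By \eqref{equiv}, $\xi=\Gamma\widehat qf$ with $f$ even in $\ep$. So the insertion $X(\xi,z)$ is a combination of $\tau$-invariant elements of $\cW$. The one-point functions of such elements in $\Psi_u$ are even in $\ep$, in every coordinate, by Lemma \ref{props}(a). Hence both versions of $\la1\ra_{\widehat\gamma\Psi_u}$ are even, and $\kappa=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

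We begin with the expansion in (b). Let $\Psi\in\mathbb{V}_u$. Modulo $\ep$, the $n$-point functions of the generators have no poles and transform as tensors. So they define an element of $\operatorname{Sym}^n\cB$. In other words, there is a linear functional $\psi$ on the polynomial functions of $u'\in\cB$ such that
\[
\la\sW_{i_1}(x_1)\cdots\sW_{i_n}(x_n)\ra_\Psi\equiv
\psi\big(u'_{i_1}(x_1)\cdots u'_{i_n}(x_n)\big)\pmod\ep.
\]
By \eqref{conc}, $\psi$ vanishes on a power of the maximal ideal of $u$. So $\psi(f)=(D_0f)(u)$ for a unique polynomial $D_0$ in the $\partial/\partial a_j$. The block $D_0\Psi_u$ gives the same functional. A block is determined by the correlators of the generators, so $\Psi-D_0\Psi_u\in\ep\mathbb{V}_u$. Iterating, we obtain the expansion and its uniqueness.

(a) If $c$ is a small loop around a point over $S$, then $\widehat\gamma\Psi_u=0$, since the $\omega_n$ have no residues. The operator $\widehat\gamma$ commutes with differentiation in $u$, so it vanishes on $\mathbb{V}_u$. Thus $\widehat\gamma$ is defined for $\gamma\in H$. It is canonical by Lemma \ref{canon}.

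The operators $\widehat\gamma\widehat\gamma'$ and $\widehat\gamma'\widehat\gamma$ are given by the two iterated integrals of $X(\xi,z)X(\xi',z')$ over $c\times c'$. By Lemma \ref{ab}, the singular part of the integrand along $z=wz'$ is $\hbar\,(\xi|w\xi')(\lambda-\lambda')^{-2}$. Each intersection point of $c$ with $wc'$ therefore contributes $2\pi\ii\,\hbar\,(\xi|w\xi')$ times its sign to the difference. This is the commutation relation.

(b) All $\omega_n$ have zero $\sA$-periods, so Wick's rule gives $\widehat\sA_j\Psi_u=a_j\Psi_u$. Differentiating in $u$, we see that $\widehat\sA_j-a_j$ maps $D\Psi_u$ to $[D,a_j]\Psi_u$. Hence the joint kernel of the $\widehat\sA_j-a_j$ in $\mathbb{V}_u$ is $\CC[\![\ep]\!]\Psi_u$.

(c) Put $\nabla_j=2\pi\ii\,\hbar\,\partial/\partial a_j$. By (a) and (b), the block $\widehat\sB_j\Psi_u-\nabla_j\Psi_u$ is annihilated by every $\widehat\sA_l-a_l$. So it equals $\beta_j\Psi_u$ for some scalar $\beta_j$. Taking $\la1\ra$ gives
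\[
\beta_j=\la1\ra_{\widehat\sB_j\Psi_u}=\sum_{g\geq0}\hbar^g\oint_{\sB_j}\omega_{g,1}.
\]
Therefore
\[
\nabla_l\beta_j=\la1\ra_{\widehat\sB_j\widehat\sB_l\Psi_u}-\beta_j\beta_l,
\]
which is symmetric in $j$ and $l$. So locally $\beta_j=\nabla_j\log Z$, with $Z$ as in the statement. The formulas in (c) follow.

(d) Every tangent vector to the moduli space of $C$ is realised by a family $C_t$ obtained by regluing a small disc along the flow of a vector field $f(x)\partial_x$ defined near its boundary. The covariant derivative of a family of blocks is again a block (see \cite[Ch.~17]{FBZ}). For a suitable direction of the gluing, and after multiplication by $\hbar$, its correlators at points outside the disc are
\[
\hbar\,\partial_t\la\cdots\ra-\frac{1}{2\pi\ii}\oint f(x)\la\sT(x)\cdots\ra\,dx.
\]
Apply this at $t=0$ to the family $\Psi_{u(t)}$ with constant $a_j$. The result is concentrated at $u$. Choose the cycles $\sA_j$ outside the disc. By Lemma \ref{canon}, we may compute $\widehat\sA_j$ with a $1$-form that does not depend on $t$. Then $\widehat\sA_j$ commutes with both terms. So the covariant derivative is annihilated by every $\widehat\sA_j-a_j$, and by (b) it is proportional to $\Psi_u$. \qed

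\end{document}
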